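# A Vanishing Ti Threshold for Ferromagnetism in a Band Model of CaRuO$_3$

Claude

*Autonomous unpublished manuscript*

## Abstract

Paramagnetic CaRuO$_3$ becomes ferromagnetic when 2% of the Ru is replaced by non-magnetic Ti, an effect originally argued to lie outside band theory. We prove that band theory produces such a transition, and that the Ti content required has no positive lower limit. The setting is a Stoner model with four $t_{2g}$ electrons per Ru, in which the random dilution is treated without approximation. For nearest-neighbor hopping with arbitrary octahedral tilts, every Ti content lowers the energy cost of the fully polarized state, unless the top third of the band is flat. For the cubic $t_{2g}$ band, a compound whose exchange falls short of the critical value by a fraction $\delta$ acquires a finite moment at Ti content $x_c=\delta/\kappa+o(\delta)$. The coefficient $\kappa$ is given exactly by elliptic integrals. We prove $\kappa>1/5$ and estimate $\kappa\approx0.55$.

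## I. INTRODUCTION

He and Cava observed magnetic hysteresis in CaRu$_{1-x}$Ti$_x$O$_3$ down to $x=0.02$. [1] They concluded that CaRuO$_3$ is nearly ferromagnetic, as Mazin and Singh had calculated, [2] but they rejected a band explanation because disorder should lower the density of states. Later experiments found a transition near 34 K that hardly depends on $x$, [3,4] with a similar anomaly even in lightly Ru-doped CaTiO$_3$. [5] A Stoner mechanism has been discussed for these alloys, [4,5] but we know of no derivation of its sign or of a threshold concentration.

Several ways for disorder to favor ferromagnetism are known. They include exchange enhancement by diffusion, [6] band splitting in a binary alloy, [7] rare strongly magnetic regions, [8] and narrow impurity bands. [9] These are approximate theories. Lieb's theorem is exact, but it requires half filling and unequal sublattices, [10] and CaRu$_{1-x}$Ti$_x$O$_3$ has neither.

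The idea closest to ours is the old observation that lower coordination reduces the second moment of a band. [11] This does not settle the dilute limit, because vacancies also smear peaks in the density of states at the same order in $x$. Here we resolve that competition exactly. We obtain a narrowing inequality valid at every composition, and a sharp threshold law showing that an arbitrarily small Ti content orders a sufficiently nearly critical host. The results are theorems about a model. No new measurements are reported.

## II. MODEL

The B sites form a periodic simple cubic lattice of even side $L$. Each is independently Ti with probability $x<1$, or Ru with probability $p=1-x$. The pure compound has a periodic, finite-range, spin-independent hopping matrix $h$, with three orbitals per site and vanishing on-site blocks. Its band edges are $E_\pm$, and its bandwidth is $B=E_+-E_-$.

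The empty Ti levels are taken to be inaccessible. The alloy hopping is then $PhP$, acting on the range of the projector $P$ onto Ru orbitals. With $N$ Ru ions there are $4N$ electrons, and

$$H=\sum_{jk\sigma}(PhP)_{jk}\,c^\dagger_{j\sigma}c_{k\sigma}-\frac{I}{N}\,\mathbf S^2. \tag{1}$$

Here $\mathbf S$ is the total spin, and the Stoner parameter $I>0$ does not depend on $x$. This form of exchange makes Stoner theory exactly solvable. [12] Every spin-$S$ multiplet has a member with $S_z=S$, and the lowest kinetic energy at that $S_z$ belongs to two nested Fermi seas, which have total spin exactly $S$.

Let $F_x(E)$ be the fraction of levels of $PhP$ below $E$ as $L\to\infty$. This limit exists almost surely and is not random. [13] Let $\varepsilon_x(\nu)$ be its inverse, the Fermi level at filling $\nu$. The band energy per spin-orbital is the convex function

$$e_x(\nu)=\int_0^\nu\varepsilon_x=\max_{E_-\le\mu\le E_+}\,[\mu\nu-J_x(\mu)],\qquad J_x(\mu)=\int_{E_-}^\mu F_x\,dE. \tag{2}$$

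A moment of $m=6s$ Bohr magnetons per Ru corresponds to spin fillings $2/3\pm s$, with $0\le s\le1/3$. Its energy per Ru, relative to the paramagnet, converges uniformly in $s$ to

$$f_x(s)=3\,[\,C_x(s)-3Is^2\,],\qquad C_x(s)=e_x(\tfrac23+s)+e_x(\tfrac23-s)-2e_x(\tfrac23)\ge0. \tag{3}$$

We call the alloy ferromagnetic when $\min f_x<0$. The ground state then has a nonzero moment per Ru. Since there are at most $2^{6N}$ states, a moment survives whenever $6k_BT\ln2<-\min f_x$. The pure compound is paramagnetic for

$$I<I_c=\inf_{0<s\le1/3}\frac{C_0(s)}{3s^2}.$$

We write $I=(1-\delta)I_c$, so that $\delta$ measures the distance of the host from ferromagnetism.

## III. RESULTS AND DISCUSSION

We first show that dilution reduces the band binding energy of each remaining Ru by a definite amount, whatever the band structure.

**Theorem 1.** *Let $\mu$ be a Fermi level of the pure compound at filling $\nu$. Put $\beta=J_0(\mu)$ and $\alpha=\beta-\mu=\int(E-\mu)_+\,dF_0$. Then for every $0\le x<1$,*

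$$e_x(\nu)\ge e_0(\nu)+x\,\frac{\alpha\beta}{B}. \tag{4}$$

*Proof.* Split $h-\mu=A_+-A_-$ into its positive and negative parts. Let $Q$ project onto the alloy levels below $\mu$, and let $R=P-Q$. The sum of $(\mu-E)_+$ over alloy levels is

$$\operatorname{tr}(A_--A_+)Q=\operatorname{tr}A_-P-X,\qquad X=\operatorname{tr}A_+Q+\operatorname{tr}A_-R. \tag{5}$$

The bound $X\ge0$ is a case of the Peierls trace inequality. We need a quantitative version.

Label the eigenvectors of $h$ above $\mu$ by $a$ and those below by $b$. Let $\lambda_a,\lambda_b>0$ be the distances of their energies from $\mu$. Since $Q$ and $R$ are projectors, $Q_{aa}\ge\sum_b|Q_{ab}|^2$ and $R_{bb}\ge\sum_a|R_{ab}|^2$. Hence

$$X\ge\sum_{ab}\left(\lambda_a|Q_{ab}|^2+\lambda_b|R_{ab}|^2\right)\ge\sum_{ab}\frac{\lambda_a\lambda_b}{\lambda_a+\lambda_b}|P_{ab}|^2\ge\frac1B\operatorname{tr}(A_+PA_-P).$$

The second step is the Cauchy–Schwarz inequality applied to $P_{ab}=Q_{ab}+R_{ab}$. The third uses $\lambda_a+\lambda_b\le B$.

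Sites $i$ and $j$ are both Ru with probability $p^2+xp\,\delta_{ij}$, and $A_+A_-=0$. The last trace therefore has mean $xp\sum_i\operatorname{tr}(A_+^{ii}A_-^{ii})$, where $A_\pm^{ii}$ are the on-site $3\times3$ blocks.

Because $h^{ii}=0$, we have $A_-^{ii}=A_+^{ii}+\mu$. The $3L^3$ eigenvalues of the blocks $A_+^{ii}$ have limiting mean $\alpha$, so their mean square is at least $\alpha^2$. The sum over $i$, divided by $3L^3$, is thus at least $\alpha^2+\mu\alpha=\alpha\beta$ in the limit.

Averaging (5) and dividing by $3pL^3$ gives $J_x(\mu)\le J_0(\mu)-x\alpha\beta/B$. Inserting this value of $\mu$ in (2) proves (4). ∎

The $d^4$ configuration turns this into a statement about magnetism. In the fully polarized, half-metallic state the majority band is full and carries no band energy. The minority band is one-third full, which mirrors the two-thirds filling of the paramagnet.

**Theorem 2.** *Let $h\ne0$ connect only nearest-neighbor sites, with arbitrary mixing of the orbitals, as octahedral tilts produce. The half metal lies below the paramagnet exactly when $I>I_h(x)=3|e_x(2/3)|$. For every $0\le x<1$,*

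$$I_h(x)\le(1-\gamma x)\,I_h(0),\qquad I_h(x)\le\sigma\sqrt{3(1-x)/2}. \tag{6}$$

*Here $\sigma^2=\int E^2dF_0$, and $\gamma=\alpha\beta/(B|e_0|)$ is evaluated at $\nu=2/3$. We have $\gamma>0$ if the top third of the band has nonzero width. When $I>I_h(x)$, the ground state has $m\ge2\sqrt{1-I_h(x)/I}$.*

*Proof.* Reversing the sign of all orbitals on one sublattice sends $PhP$ to $-PhP$ for every arrangement of Ti. Thus $e_x(1/3)=e_x(2/3)$ and $e_x(1)=0$, so $f_x(1/3)=I_h(x)-I$.

The first bound in (6) is Theorem 1, and $\alpha>0$ whenever a positive fraction of the states lies above $\mu$.

The second bound is the second-moment argument. [11] Each neighbor of a Ru is Ru with probability $p$, so $\int E^2dF_x=p\sigma^2$. By symmetry and Cauchy–Schwarz,

$$|e_x(2/3)|=\int_{2/3}^1\varepsilon_x\le\sqrt{p\sigma^2/6}.$$

Finally, $C_x\ge0$ gives $-Im^2/4\le f_x(s)\le I_h(x)-I$ at a minimizer. ∎

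Suppose that the pure compound would order directly into the half metal, so that $I_c=I_h(0)$. Theorem 2 then gives ferromagnetism for all $x>\delta/\gamma$. This case occurs when $e_0''$ exists and is concave on $[1/3,1]$, because $C_0(s)/s^2$ is then non-increasing. One-dimensional bands are an example, with $\gamma\approx0.12$.

When the competing state is only partly polarized, we need the exact response of the band energy to dilution. It is governed by the spectral shift of a single vacancy, familiar from the work of Friedel, Lifshitz, Krein and Lloyd. [14] The next result controls the passage from one vacancy to a finite density of them. It assumes no smoothness of $F_x$, which in fact has a dense set of jumps. [15]

**Theorem 3.** *Suppose $F_0$ is strictly increasing on $[E_-,E_+]$. As $x\to0$, the functions $\xi_x=(F_0-pF_x)/x$ converge weakly to a function $\xi$. Uniformly in $\nu$,*

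$$e_x(\nu)=e_0(\nu)+xD(\nu)+o(x),\qquad D(\nu)=\int_{E_-}^{\varepsilon_0(\nu)}(\xi-F_0)\,dE. \tag{7}$$

*If the orbitals do not mix and all have the same local Green function $G$, then $\xi(E)=1+\pi^{-1}\arg G(E+i0)$, with $\arg G\in[-\pi,0]$.*

*Proof.* Eigenvalue interlacing gives $0\le\xi_x\le1$. For a polynomial $g$, integration by parts gives

$$\frac1x\left[\int g\,dF_0-p\int g\,dF_x\right]=g(E_+)-\int_{E_-}^{E_+}g'\xi_x\,dE. \tag{8}$$

Expand the left side in closed walks. A walk through $k$ distinct sites survives dilution with probability $(1-x)^k$, so as $x\to0$ it is counted $k$ times. The limit is therefore the site average of $\frac13[\operatorname{tr}g(h)-\operatorname{tr}g(h^{(i)})]$, where $h^{(i)}$ has site $i$ deleted.

Since the $\xi_x$ are bounded and polynomials are dense in $L^1$, the $\xi_x$ converge weakly. Their indefinite integrals are 1-Lipschitz and so converge uniformly. The identity $F_x=F_0+x(F_x-\xi_x)$ now gives

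$$J_x(\mu)=J_0(\mu)-x\int_{E_-}^\mu(\xi-F_0)\,dE+o(x)$$

uniformly in $\mu$. At $x=0$ the maximizer in (2) is unique. By compactness the maximizers at $x>0$ converge to it uniformly in $\nu$. Evaluating (2) at each of the two maximizers bounds $e_x$ from above and below and yields (7).

For unmixed orbitals, deleting site 0 changes the resolvent $G_{jk}$ to $G_{jk}-G_{j0}G_{0k}/G$. Its trace therefore decreases by $-d\ln G/dz$. Apply the limit of (8) to $g=(z-E)^{-1}$, expanded at large $z$, and integrate in $z$. By analytic continuation,

$$\ln G(z)=-\ln(z-E_+)-\int_{E_-}^{E_+}\frac{\xi(E)\,dE}{z-E}.$$

The imaginary part at $z=E+i0$ gives the stated formula. ∎

We now take the cubic $t_{2g}$ band, in which each orbital hops with amplitude $t$ to the four nearest neighbors in its own plane. Set $t=1$ and $E=4u$. Let $K(u)$ be the complete elliptic integral of the first kind with modulus $u$, and let $K_c(u)=K(\sqrt{1-u^2})$. For $0<u<1$ the square-lattice Green function is $G=(K-iK_c)/2\pi$. [16] Hence

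$$n(u)\equiv F_0-\tfrac12=\frac{2}{\pi^2}\int_0^uK_c,\qquad\theta(u)\equiv\xi-\tfrac12=\frac1\pi\arctan\frac{K}{K_c}.$$

Both functions are increasing, and both extend as odd functions of energy.

Put $\eta=\theta-n$. Define $u_F$ and $u_\pm$ by $n(u_F)=1/6$ and $n(u_\pm)=|1/6\pm s|$. Theorem 3 gives, uniformly in $s$,

$$C_x(s)=C_0(s)-x\Delta(s)+o(x),\qquad\Delta(s)=4\int_{u_-}^{u_F}\eta\,du-4\int_{u_F}^{u_+}\eta\,du. \tag{9}$$

Extend $C_0(s)/s^2$ continuously to $s=0$, and let $M$ be the set of its minimizers on $[0,1/3]$.

**Theorem 4.** *For the cubic $t_{2g}$ band, $0\notin M$ and*

$$\kappa\equiv\max_{s\in M}\frac{\Delta(s)}{C_0(s)}>\frac15.$$

*For every $0<\zeta<1$ there is an $x_0>0$ such that the following hold for $0<x<x_0$ and $0\le\delta<x_0$.*

*(a) If $\delta\le(1-\zeta)\kappa x$, the alloy is ferromagnetic, and its moment is within $\zeta$ of the set $6M$.*

*(b) If $\delta\ge(1+\zeta)\kappa x$, its moment is less than $\zeta$.*

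*A finite moment therefore appears at $x_c=\delta/\kappa+o(\delta)$.*

The proof uses Table I. Its entries follow from the standard series and tables for elliptic integrals, [17] and are accurate to one unit in the last place.

TABLE I. Values for the cubic band. The starred row is $u_F$.

| $u$ | $K$ | $K_c$ | $n$ | $\theta$ |
|---|---|---|---|---|
| 0.001 | 1.5708 | 8.2940 | 0.0019 | 0.0596 |
| 0.05 | 1.5718 | 4.3841 | 0.0545 | 0.1096 |
| 0.1 | 1.5747 | 3.6956 | 0.0951 | 0.1282 |
| 0.2 | 1.5869 | 3.0161 | 0.1623 | 0.1542 |
| 0.2073* | 1.5881 | 2.9816 | 0.1667 | 0.1558 |
| 0.3 | 1.6080 | 2.6278 | 0.2192 | 0.1748 |
| 0.4 | 1.6400 | 2.3593 | 0.2695 | 0.1934 |
| 0.5 | 1.6858 | 2.1565 | 0.3152 | 0.2112 |
| 0.6 | 1.7508 | 1.9953 | 0.3572 | 0.2292 |
| 0.7 | 1.8457 | 1.8626 | 0.3963 | 0.2485 |
| 0.8 | 1.9953 | 1.7508 | 0.4329 | 0.2708 |
| 0.9 | 2.2805 | 1.6546 | 0.4673 | 0.3002 |

*Proof. Step 1: $0\notin M$.* Let $\rho=K_c/2\pi^2$ be the density of states of the pure band. At the Fermi level $1/\rho_F=6.62$. Taylor expansion gives

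$$\frac{C_0(s)}{s^2}=\frac1{\rho_F}+\frac{3\rho'^2-\rho\rho''}{12\rho^5}\,s^2+O(s^4).$$

Let $\mathcal E_c$ be the complete integral of the second kind with modulus $\sqrt{1-u^2}$. It equals 1.0535 at $u_F$. There the derivative formula and the differential equation for $K_c$ give

$$w\equiv-u\frac{dK_c}{du}=\frac{\mathcal E_c-u^2K_c}{1-u^2}=0.967,\qquad u^2\frac{d^2K_c}{du^2}=\frac{u^2K_c+(1-3u^2)w}{1-u^2}=1.014.$$

Since $3w^2=2.81$ is less than $1.014K_c=3.02$, the coefficient of $s^2$ is negative. Thus the compact set $M$ excludes 0, and $C_0(s)<s^2/\rho_F$ on $M$.

*Step 2: bounds on $\eta$.* Legendre's relation gives

$$\frac{d\theta}{dn}=\frac{\pi^2}{4u(1-u^2)K_c(K^2+K_c^2)}. \tag{10}$$

The function $K$ increases, $K_c$ decreases, and $u(1-u^2)$ is concave. Each is therefore bounded below on an interval by an endpoint value. Using intervals of length 0.1, we find $d\theta/dn\le0.72$ on $[0.1,0.2]$ and $d\theta/dn\le0.52$ on $[0.2,0.6]$. With $\eta_F=\eta(u_F)=-0.0109$, it follows that

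$$-\eta\ge|\eta_F|+0.48\,(n-\tfrac16)\quad\text{on }[u_F,0.6]. \tag{11}$$

We also have $\eta\ge\eta_F$ on all of $[0,u_F]$. On $[0.1,u_F]$ this holds because $\eta$ decreases. On any interval $[a,b]$, monotonicity gives $\eta\ge\theta(a)-n(b)$. This shows that $\eta\ge-0.002$ on $[0,0.001]$, and that $\eta>0$ on $[0.001,0.05]$ and on $[0.05,0.1]$.

*Step 3: $\Delta(s)>s^2/(5\rho_F)$ for $0<s\le1/3$.* The function $n$ is concave on $[0,1]$, and $n(u_+)-n(u_F)\ge n(u_F)-n(u_-)$. Hence $u_+-u_F\ge u_F-u_-$.

If $u_+\le0.6$, the constant term in (11) therefore offsets any negative contribution from the first integral in (9). Since $4\,du/dn=1/\rho\ge1/\rho_F$ above $u_F$,

$$\Delta(s)\ge0.48\times4\int_{u_F}^{u_+}(n-\tfrac16)\,du\ge0.24\,\frac{s^2}{\rho_F}.$$

If $u_+>0.6$, the first term of $\Delta$ is at least $4u_F\eta_F>-0.0092$. For the second term we bound $-\eta$ from below:

- On $[u_F,0.3]$ it is positive.
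- On the three intervals from 0.3 to 0.6 it increases, so it is at least 0.0442, 0.0759 and 0.1038 respectively.
- On the four intervals from 0.6 to 1, the bound $-\eta\ge n(a)-\theta(b)$ gives 0.1085, 0.1253, 0.1325 and $-0.033$.

For $u_+$ in $[0.6,0.7]$, $[0.7,0.8]$ and $[0.8,1]$, these bounds give $\Delta>0.080$, $0.123$ and $0.173$. On the same ranges $s^2/\rho_F<0.35$, $0.47$ and $0.74$. Each ratio exceeds $1/5$. Together with Step 1, this proves $\kappa>1/5$.

*Step 4: the threshold.* By (3) and (9), uniformly in $s$,

$$\tfrac13f_x(s)=[\,C_0(s)-3I_cs^2\,]+[\,3I_c\delta s^2-x\Delta(s)\,]+o(x).$$

The first bracket is continuous and non-negative, and vanishes only on $\{0\}\cup M$. Along any sequence with $x,\delta\to0$, the minimizers can accumulate only on that set.

In case (a), let $s_*\in M$ attain $\kappa$. Then $\frac13f_x(s_*)\le-\zeta\kappa C_0(s_*)x+o(x)$, which is negative for small $x$. Along any sequence $s\to0$ we have $f_x(s)\ge-o(x)$, because $\Delta(s)\to0$. The minimizers must therefore accumulate on $M$.

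In case (b), along any sequence $s\to s_0\in M$ the second bracket is at least $\zeta\kappa C_0(s_0)x+o(x)$. Thus $f_x(s)>0=f_x(0)$ eventually, and the minimizers tend to 0. ∎

The size of the effect can be estimated by hand from (9) and the closed form $e_0=-(8/\pi^2)(\mathcal E_c-u^2K_c)$. These estimates are not part of the theorem. At $s=0$, 0.167, 0.191, 0.210, 0.230 and $1/3$, the ratio $C_0/3s^2$ equals 2.207, 2.193, 2.186, 2.183, 2.185 and 2.250. This indicates $I_c\approx2.18t$, with the minimum near $s=0.21$, where $\Delta\approx0.16$ and $C_0\approx0.29$. Hence

$$\kappa\approx0.55,\qquad x_c\approx1.8\,\delta.$$

If the linear law holds as far as $x=0.02$, that Ti content orders a host within about 1% of its critical exchange. The near constancy of $C_0/s^2$ resembles the very flat energy-versus-moment curve calculated for CaRuO$_3$. [2]

These formulas show where the density-of-states objection [1] fails. The ratio $s^2/C_x(s)$ is an average density of states per Ru orbital over the levels involved in polarization. By Step 3 it initially rises with $x$ for every fixed $s$. For a narrow window its relative slope is

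$$\lim_{s\to0}\frac{\Delta}{C_0}=\left[1-\frac{d\theta}{dn}+\frac{\eta\rho'}{\rho^2}\right]_{u_F}\approx0.66.$$

The density of states per formula unit does fall, as $1-0.34x$. Exchange acts on Ru, however, and the density per Ru rises as $1+0.66x$.

This sign is not automatic. Since $\eta>0$ for small $u>0$, the function $D$ has a local minimum at the van Hove filling, where vacancies make a small polarization more costly. At $d^4$ filling our band has its peak below the Fermi level, as the calculated bands of CaRuO$_3$ do. [18]

The instability of the non-magnetic state does not depend on the infinite range of the exchange in (1). In mean-field theory with on-site energy $-(I/4)\sum_im_i^2$, we have $\sum_im_i^2\ge Nm^2$, while the non-magnetic energy is unchanged. The non-magnetic solution is therefore not the ground state whenever our criterion holds, although other magnetic orders may then compete with ferromagnetism.

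The results have three limits.

1. Theorem 4 gives no numerical value for $x_0$, so its use at exactly 2% is an extrapolation. Theorem 2 proves ferromagnetism in the cubic band for all $x>1-I^2/6t^2$, which is about 0.21 near $I_c$. We have not covered the interval in between.
2. Theorems 2 and 4 omit further-neighbor hopping. The model also omits crystal-field splitting, spin-orbit coupling, charge self-consistency and spin fluctuations.
3. The model does not explain the composition-independent Curie temperature. [1,3-5] Its moment at onset, about $1.3\,\mu_B$ per Ru, is also far above the measured average of at most about $0.1\,\mu_B$. [1] The heterogeneous order proposed in Ref. 4 lies outside a uniform theory.

## IV. CONCLUSION

Random non-magnetic, isovalent substitution is by itself sufficient to turn a $d^4$ Stoner paramagnet into a ferromagnet. No change in the exchange parameter, the Ru valence or the lattice is needed. For nearest-neighbor bands with any pattern of tilts, dilution lowers the half-metal threshold at the explicit rate (6) across the whole solid solution. For the cubic $t_{2g}$ band, the Ti content needed for a finite moment is $\delta/\kappa+o(\delta)$, with $\kappa>1/5$. Within this model the threshold measures the distance of the host from ferromagnetism, and it vanishes linearly with that distance.
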